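\documentclass[11pt,a4paper]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\xx}{{\bf x}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Sharp Rates for Noiseless Regression\\ under Arbitrary Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rate for recovering a function of smoothness $s$ on the $d$-dimensional cube from its exact values at $n$ independent random points, when no assumption is made on the law $\mu$ of these points. For H\"older and Sobolev balls, the $q$th power of the $L^q(\mu)$-error is of the order $n^{-\min(qs/d,1)}$, with no logarithmic loss on the critical line $qs=d$. For the Besov ball $B^s_{p,r}$, the exact order on this line is $(\log n)^{q(1/p-1/r)_+}/n$, so that the rate is not determined by metric entropy. All these rates are attained by one linear estimator, whose only parameter is a polynomial degree, and by every interpolant of bounded norm.
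\end{abstract}

\section{Introduction}

When a function is evaluated by a deterministic computer model, its values are observed without noise. The inputs, however, often come from an earlier stage of a simulation or from historical records, and little is known about their law. The task is then to estimate $f:[0,1]^d\to\R$ from the pairs $(X_i,f(X_i))$, $i=1,\ldots,n$, where the $X_i$ are independent with unknown law $\mu$, and the error is measured in $L^q(\mu)$. For noisy observations there is an extensive theory of rates which hold for every $\mu$, see \cite{GKKW}. The noiseless problem was taken up by Kohler and Krzy\.zak \cite{KK}. For H\"older smoothness $s\leq 1$, they proved that the nearest neighbor estimate has an expected $L^1(\mu)$-error of the order $n^{-s/d}$ for every $\mu$, and that this order is optimal. They also showed that, for smoother functions, the rates of the uniform design may fail for general designs.

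Subsequent sharp results for $s>1$ concern designs which fill the domain evenly. Bauer et al.\ \cite{BDKKW} found the rate in the supremum norm. Krieg and Sonnleitner \cite{KS} and Krieg, Novak and Sonnleitner \cite{KNS} found the rates in $L^q$ for Sobolev classes and uniformly distributed points. For arbitrary designs, the general bounds for realizable regression in \cite{BL,ACSZ} control the $L^1(\mu)$-error by $\gamma+\dim(\gamma)/n$, where $\dim(\gamma)$ is a combinatorial dimension at scale $\gamma$, see also \cite{AHKKV,HKK}. For a H\"older ball this yields $n^{-s/(s+d)}$. To our knowledge, the distribution-free minimax rate has not been determined for $s>1$ and $d>1$.

The obstacle to a higher order analogue of the nearest neighbor estimate is geometric. A cube may contain many design points which all lie close to the zero set of a polynomial. A local polynomial fit is then unstable, and this may happen at many scales at once.

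In this paper we determine the rate for all $s$, $d$ and $q$, and for all H\"older, Sobolev and Besov balls above the Sobolev embedding line (Theorem \ref{thm:main}). In the setting of \cite{KK}, the answer is that the $L^1(\mu)$-rate $n^{-s/d}$ can be achieved uniformly over all designs if and only if $s\leq d$, and that the rate is $1/n$ otherwise. The delicate case is the critical line $qs=d$, where all scales contribute equally to the natural error bound. Off this line, the exponents can also be reached by a covering argument, if the estimator is allowed to know the function class. We explain this in Section \ref{sec:covering}. On the line, that argument loses a factor $\log n$, and our result shows that classes with the same order of metric entropy have different minimax rates.

Our analysis has two ingredients. The first is a stability test, which is carried out separately at each evaluation point. We descend through the dyadic cubes containing the point for as long as polynomials can be reproduced there by weights of bounded $\ell^1$-norm. Such weights are a standard tool of scattered data approximation \cite{We,DS}, and rejecting a fit which fails a stability test is the principle of the conditioned least-squares methods in \cite{CM,BS}. Whatever $\mu$ is, the part of a cube on which our test fails has measure of the order $1/n$ at most. The proof is a leave-several-out argument, as used for prediction strategies and stable compression schemes in \cite{HLW,BHMZ}.

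The second ingredient removes the logarithm. The test can only fail in a cube which contains a hole of comparable size, and holes found at different scales are essentially disjoint. The cubes at which the algorithm stops therefore have bounded total volume, summed over all scales. This extends to higher order the classical fact that the $d$th powers of the nearest neighbor distances of a point set in the cube have a bounded sum.

Section \ref{sec:alg} contains the algorithm, the main theorem, and a discussion. The two ingredients are developed in Section \ref{sec:uncovered}, without any smoothness assumption. In Section \ref{sec:proof} we combine them and prove the matching lower bounds.

\subsection*{Notation}
We write $I=[0,1]^d$. For $j\in\N_0$, $\D_j$ is the partition of $I$ into the $2^{jd}$ dyadic cubes of generation $j$. These are products of intervals $[i2^{-j},(i+1)2^{-j})$, where the last interval is closed. We let $\D=\bigcup_j\D_j$. The volume of a cube $Q$ is $|Q|$, and $Q^+$ is the parent of $Q\neq I$. For a fixed $m\in\N_0$, $\Pi$ is the space of polynomials in $d$ variables of total degree at most $m$, and $K=\binom{m+d}{d}$ is its dimension. The modulus of smoothness of order $m+1$ in $L^p(I)$ is denoted by $\omega(f,t)_p$, and $\|f\|_\infty$ is the supremum norm. The constants $c,C>0$ may change from line to line. They depend only on $d,m,s,p,r,q$, and never on $\mu$, $n$ or $\delta$.

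\section{Stopped local interpolation: Algorithm, main result, and discussion}\label{sec:alg}

\subsection{The recovery problem}

Let $\mu$ be a Borel probability measure on $I$, and let $X_1,X_2,\ldots$ be independent with law $\mu$. An estimator is a measurable rule which maps the data $(X_i,f(X_i))_{i\leq n}$ to a function $g$ on $I$. For a fixed $q\in(0,\infty)$, its loss is
$$
L(g,f)=\int_I|g(z)-f(z)|^q\,\mu(dz).
$$

\begin{ass}\label{ass:1}
We have $0<s<m+1$, and $\F$ is the unit ball of one of the following spaces of continuous functions on $I$:
\begin{itemize}
\item[(H)] the H\"older space $C^s$, where $s=l+\alpha$ with $l\in\N_0$ and $\alpha\in(0,1]$, of functions whose derivatives up to order $l$ are bounded and whose derivatives of order $l$ are $\alpha$-H\"older continuous;
\item[(S)] the Sobolev space $W^s_p$, where $s\in\N$, $1\leq p<\infty$ and $s>d/p$;
\item[(B)] the Besov space $B^s_{p,r}$, where $1\leq p,r\leq\infty$ and $s>d/p$, with the norm
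$\|f\|_{L^p}+\|(2^{js}\omega(f,2^{-j})_p)_{j\geq0}\|_{\ell^r}$.
\end{itemize}
\end{ass}

Recall the continuous embeddings $C^s\subset B^s_{\infty,\infty}$ and $W^s_p\subset B^s_{p,\infty}$. We set $\theta=0$ in the cases (H) and (S), and $\theta=\max(1/p-1/r,0)$ in the case (B). The minimax rate will turn out to be
\begin{equation}\label{eq:rate}
\rho_n=\begin{cases} n^{-qs/d}, & qs<d,\\ n^{-1}\log(en)^{q\theta}, & qs=d,\\ n^{-1}, & qs>d.\end{cases}
\end{equation}

\subsection{The algorithm and its error bounds}

Let $\xx=(x_1,\ldots,x_N)$ be a finite family of points in $I$, with repetitions allowed, and let $Q\in\D$. We say that $z\in Q$ is \emph{covered in $Q$}, if there is a vector $w\in\R^N$ such that
\begin{equation}\label{eq:weights}
w_i=0\ \text{ for } x_i\notin Q,\qquad \sum_i|w_i|\leq 2K,\qquad \sum_iw_i\pi(x_i)=\pi(z)\ \text{ for all }\pi\in\Pi.
\end{equation}
By the Hahn--Banach theorem, this is equivalent to
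\begin{equation}\label{eq:dual}
|\pi(z)|\leq 2K\max_{i:\,x_i\in Q}|\pi(x_i)|\quad\text{for all }\pi\in\Pi,
\end{equation}
where an empty maximum is zero. We denote by $U_Q(\xx)$ the set of points of $Q$ which are not covered in $Q$, and abbreviate $U_Q=U_Q(X_1,\ldots,X_n)$. The set $U_Q(\xx)$ depends only on the points lying in $Q$, it decreases when points are added, and it equals $Q$ if $Q$ contains no point. A point which is covered in $Q$ is covered in every larger dyadic cube.

The algorithm uses the smallest cube in which the evaluation point is still covered.

\begin{alg}\label{alg:1}
{\it Input:} the data $(X_i,f(X_i))_{i\leq n}$, the degree $m$, and a point $z\in I$.
\begin{itemize}
\item Step 1: If $z=X_i$ for some $i\leq n$, return $\hat f_n(z)=f(X_i)$.
\item Step 2: Otherwise, let $Q(z)$ be the largest cube $Q\in\D$ with $z\in U_Q$. It exists, because sufficiently small cubes around $z$ contain no design point.
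\item Step 3: If $Q(z)=I$, return $\hat f_n(z)=0$. If not, let $w$ be the solution of \eqref{eq:weights} for the cube $Q(z)^+$ which has the smallest Euclidean norm, and return
$$
\hat f_n(z)=\sum_{i=1}^nw_if(X_i).
$$
\end{itemize}
\end{alg}

\begin{rem}
The weights depend only on $z$ and the design. Hence, $f\mapsto\hat f_n$ is linear and $\|\hat f_n\|_\infty\leq2K\|f\|_\infty$. For each cube, \eqref{eq:weights} is a semialgebraic condition, and so $\hat f_n(z)$ is jointly measurable in $z$ and the data. All suprema over $\F$ below can be restricted to a countable subset which is dense in the supremum norm.
\end{rem}

We can now state the main result, which is proved in Section \ref{sec:proof}.

\begin{thm}\label{thm:main}
Suppose that Assumption \ref{ass:1} holds, and let $q\in(0,\infty)$ and $n\in\N$.

\noindent (i) For every $\mu$, Algorithm \ref{alg:1} satisfies
$$
E\Big[\sup_{f\in\F}L(\hat f_n,f)\Big]\leq C\rho_n.
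$$
If $qs\neq d$ or $\theta=0$, then, for every $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}\label{eq:deviation}
\sup_{f\in\F}L(\hat f_n,f)\leq C\left(\rho_n+\frac{\log(1/\delta)}{n}\right).
\end{equation}

\noindent (ii) For every $\delta\in(0,1/8]$ there is a law $\mu$, with a Lebesgue density bounded by $4^d$, such that every estimator $g_n$ satisfies, for some $f\in\F$,
$$
P\left(L(g_n,f)\geq c\min\left\{1,\ \rho_n+\frac{\log(1/\delta)}{n}\right\}\right)\geq\delta.
$$
In particular,
$$
c\rho_n\leq\inf_{g_n}\,\sup_\mu\,\sup_{f\in\F}E[L(g_n,f)]\leq C\rho_n.
$$
\end{thm}

As the supremum in (i) is inside the expectation, the bounds carry over to other methods.

\begin{cor}\label{cor:interpolants}
For $R>0$, the bounds in Theorem \ref{thm:main} (i), multiplied by $(1+R)^q$, hold for the supremum of $L(g,f)$ over all $f\in\F$ and all $g\in R\F$ which agree with $f$ at $X_1,\ldots,X_n$.
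\end{cor}
\begin{proof}
The function $h=(f-g)/(1+R)$ belongs to $\F$ and vanishes at the design points. Thus, $\hat h_n=0$ and $L(g,f)=(1+R)^qL(\hat h_n,h)$.
\end{proof}

For instance, minimum norm interpolation in $H^s=B^s_{2,2}$, $s>d/2$, attains the distribution-free minimax rate for every $q$. This includes interpolation with Mat\'ern kernels.

\subsection{Discussion}

\subsubsection{Scope and limitations}

{\it Adaptivity:} Algorithm \ref{alg:1} does not use $s$, $p$, $r$, $q$, $\mu$, or the radius of the ball. It also adapts to the dimension of the support of $\mu$, see Remark \ref{rem:dimension}. If each observation is perturbed by at most $\eta$, the estimate changes by at most $2K\eta$.
\\[0.2cm]
{\it Cost:} Whether $z$ is covered in a cube depends only on the set of design points in that cube. Along the cubes containing $z$, at most $n+1$ such sets occur, and they are nested. By bisection, Step 2 therefore needs $O(\log(en))$ linear feasibility problems with $K$ equality constraints. Step 3 is one convex quadratic program.
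\\[0.2cm]
{\it Limitations:} The constants grow at least exponentially with $d$. The rates are optimal for the worst design, and individual designs may allow faster ones. For Besov balls with $r>p$ on the critical line, we obtain the exact order of the expected loss, but not the optimal dependence on $\delta$.

\subsubsection{Comparison to the uniform design}

For a H\"older ball and uniformly distributed points, the optimal loss is of the order $n^{-qs/d}$ for all $s$ and all finite $q$, cp.\ \cite{KK,KS,KNS}. By Theorem \ref{thm:main}, arbitrary designs cost only a constant factor as long as $qs\leq d$. Beyond this threshold, further smoothness does not help. The reason is that an isolated region of mass $1/n$ is missed by the sample with constant probability, and an upper bound on the density does not exclude such regions.

\subsubsection{Comparison to covering arguments}\label{sec:covering}

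All classes in Assumption \ref{ass:1} have metric entropy of the order $\gamma^{-d/s}$ in the supremum norm, see \cite{BiSo,ET}. Take a $\gamma$-net of $2\F$. By a union bound, with high probability every set $\{|g|>\gamma\}$ with $g$ in the net either contains a design point or has measure $O(\gamma^{-d/s}/n)$. Hence, two functions in $\F$ which agree on the design differ by more than $2\gamma$ only on a set of this measure. Summing over dyadic $\gamma$ gives the rate $\rho_n$ for $qs\neq d$, for estimators which interpolate within $\F$.

For $qs=d$, the same argument gives $\log(n)/n$ for every class. This is never the correct order, because $q\theta\leq q/p<1$. Moreover, \eqref{eq:rate} depends on $p$ and $r$, while the order of the entropy does not. No bound in terms of the order of the entropy alone can therefore be sharp on the critical line.

\section{Uncovered points under an arbitrary design}\label{sec:uncovered}

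In this section, $f$ is any bounded Borel function. We measure its local distance to the polynomials by
$$
\osc(f,Q)=\inf_{\pi\in\Pi}\ \sup_{z\in Q\cap\supp\mu}|f(z)-\pi(z)|,
$$
where an empty supremum is zero. We let $e_f(I)=\|f\|_\infty$ and $e_f(Q)=\osc(f,Q^+)$ for $Q\neq I$. Both $\osc(f,Q)$ and $e_f(Q)$ increase with $Q$.

Almost surely, all design points lie in $\supp\mu$. For the weights in Step 3 and every $\pi\in\Pi$,
$$
\hat f_n(z)-f(z)=\sum_iw_i(f-\pi)(X_i)-(f-\pi)(z).
$$
Consequently, for every $z\in\supp\mu$ which is not a design point,
\begin{equation}\label{eq:pointwise}
|\hat f_n(z)-f(z)|\leq(2K+1)\,e_f(Q(z)).
\end{equation}
At the design points the error is zero.

\subsection{An oracle inequality}

For $\gamma>0$, let $N(f,\gamma)$ be the number of cubes $Q\in\D$ with $\osc(f,Q)>\gamma$. This is the number of subdivisions which adaptive piecewise polynomial approximation, as in \cite{BiSo}, needs in order to reach the accuracy $\gamma$ when $f$ is known.

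\begin{thm}\label{thm:oracle}
Let $\delta\in(0,1)$. With probability at least $1-\delta$, for all bounded Borel functions $f$ and all $\gamma>0$,
$$
\mu\big(|\hat f_n-f|>(2K+1)\gamma\big)\leq\frac{eK}{n}\Big(3+2^{d+1}N(f,\gamma)+\log(1/\delta)\Big).
$$
\end{thm}

We need two lemmas. For a family $\xx=(x_1,\ldots,x_N)$ and $T\subset\{1,\ldots,N\}$, let $\xx_{-T}$ be the family with the indices in $T$ removed. We call $T$ \emph{exposed in $Q$}, if $x_i\in U_Q(\xx_{-T})$ for every $i\in T$.

\begin{lem}\label{lem:counting}
For every $\xx$, $Q\in\D$ and $k\in\N_0$, at most $K^k$ sets of size $k$ are exposed in $Q$.
\end{lem}
\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Let $k\geq1$. We may assume that $Q$ contains a point of $\xx$. Let $\phi(x)\in\R^K$ be the vector of values at $x$ of a basis of $\Pi$, and let $V$ be the span of $\{\phi(x_i);\,x_i\in Q\}$. Among these vectors, choose a basis $(\phi(x_l))_{l\in J}$ of $V$ which spans a parallelepiped of maximal volume. Then $|J|\leq K$. By Cramer's rule, every $\phi(x_i)$ with $x_i\in Q$ is a linear combination of this basis with coefficients in $[-1,1]$.

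If $T\cap J=\emptyset$, every $x_i\in Q$ is thus covered in $Q$ by $\xx_{-T}$. Hence, an exposed set $T$ of size $k$ contains some $l\in J$. The set $T\setminus\{l\}$ is then exposed in $Q$ for the family $\xx_{-\{l\}}$, because the remaining points are the same. There are at most $K$ choices for $l$ and, for each of them, at most $K^{k-1}$ choices for $T\setminus\{l\}$.
\end{proof}

\begin{lem}\label{lem:moments}
Let $\LL$ be a partition of $I$ into $M$ dyadic cubes, and let $k\in\N$. Then,
$$
E\Big[\mu\Big(\bigcup_{Q\in\LL}U_Q\Big)^k\Big]\leq\left(\frac{K(M+k)}{n}\right)^k.
$$
\end{lem}
\begin{proof}
The left-hand side is the probability that $X_{n+1},\ldots,X_{n+k}$ all belong to $\bigcup_{Q\in\LL}U_Q$. Let $\xx=(X_1,\ldots,X_{n+k})$. By exchangeability, this probability is $\binom{n+k}{k}^{-1}$ times the expected number of sets $T$ of size $k$ such that $X_i\in\bigcup_{Q\in\LL}U_Q(\xx_{-T})$ for all $i\in T$.

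For such a set, each $T_Q=\{i\in T;\,X_i\in Q\}$ is exposed in $Q$, since $U_Q$ depends only on the points in $Q$. There are $\binom{M+k-1}{k}$ choices for the sizes of the sets $T_Q$. Given the sizes, Lemma \ref{lem:counting} leaves at most $K^k$ choices for $T$. Finally,
$$
K^k\binom{M+k-1}{k}\binom{n+k}{k}^{-1}=K^k\prod_{l=1}^k\frac{M-1+l}{n+l}\leq\left(\frac{K(M+k)}{n}\right)^k. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Call a finite set $\T\subset\D$ a tree, if it contains the parent of each of its members other than $I$. Let $\LL(\T)$ consist of the cubes outside $\T$ whose parent is in $\T$, with $\LL(\emptyset)=\{I\}$. If $\T$ has $N$ elements, then $\LL(\T)$ is a partition of $I$ into $M=1+(2^d-1)N$ cubes. There are at most $2^{2^dN}$ trees with $N$ elements, because a tree is determined by recording, in breadth-first order, which children of each member belong to it.

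We apply Lemma \ref{lem:moments} with $k=\lceil(2^d+1)N+1+\log(1/\delta)\rceil$. By Markov's inequality, the bound
\begin{equation}\label{eq:tree}
\mu\Big(\bigcup_{Q\in\LL(\T)}U_Q\Big)\leq\frac{eK(M+k)}{n}\leq\frac{eK}{n}\Big(3+2^{d+1}N+\log(1/\delta)\Big)
\end{equation}
fails for a given tree with probability at most $e^{-k}$. The probability that it fails for some tree is, hence, at most $\sum_{N\geq0}e^{-N-1}\delta\leq\delta$.

Suppose that \eqref{eq:tree} holds for all trees, and let $N(f,\gamma)<\infty$. By monotonicity, $\T=\{Q\in\D;\,\osc(f,Q)>\gamma\}$ is a tree. Let $Q\in\LL(\T)$ and $z\in(Q\setminus U_Q)\cap\supp\mu$. Then $z$ is covered in $Q$ and in all larger cubes. Thus, either $z$ is a design point, or $Q(z)^+\subset Q$ and $e_f(Q(z))\leq\gamma$. In both cases, the error at $z$ is at most $(2K+1)\gamma$, by \eqref{eq:pointwise}. The assertion now follows from \eqref{eq:tree}.
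\end{proof}

\subsection{Packing of the stopping cubes}

Theorem \ref{thm:oracle} charges $1/n$ for every cube of a tree. On the critical line we must take into account that the algorithm can only stop at few cubes. We define
$$
\PP(\xx)=\{I\}\cup\{Q\in\D\setminus\{I\};\ U_Q(\xx)\neq\emptyset\text{ and }Q^+\text{ contains a point of }\xx\}
$$
and $\PP=\PP(X_1,\ldots,X_n)$. Every stopping cube $Q(z)$ belongs to $\PP$, because no point is covered in a cube without design points.

We call a cube empty, if it contains no point of $\xx$. A \emph{hole} is an empty dyadic cube whose parent is not empty. Different holes are disjoint.

\begin{lem}\label{lem:holes}
There is a $k_0\in\N$, depending only on $d$ and $m$, such that every $Q\in\PP(\xx)\setminus\{I\}$ contains a hole which lies at most $k_0$ generations below $Q$. Consequently, with $C_0=(k_0+1)2^{dk_0}$, every measurable function $g\geq0$ satisfies
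\begin{equation}\label{eq:packing}
\sum_{Q\in\PP(\xx)\setminus\{I\}}|Q|\,\inf_Qg\leq C_0\int_Ig(x)\,dx.
\end{equation}
\end{lem}
\begin{proof}
As $\Pi$ is finite-dimensional, there is a $k_0$ such that every $\pi\in\Pi$ varies by at most $\frac12\sup_I|\pi|$ on each cube in $\D_{k_0}$. Suppose that none of the subcubes $k_0$ generations below $Q$ is empty. By scaling, $\sup_Q|\pi|\leq2\max_{i:\,x_i\in Q}|\pi(x_i)|$ for all $\pi\in\Pi$. Then $U_Q(\xx)=\emptyset$ by \eqref{eq:dual}.

Hence, every $Q\in\PP(\xx)\setminus\{I\}$ has an empty subcube $k_0$ generations below it. The largest empty dyadic cube $W$ containing this subcube is a hole, and $W\subset Q$, because $Q^+$ is not empty. We have $|Q|\inf_Qg\leq2^{dk_0}\int_Wg\,dx$. Each hole is obtained from at most $k_0+1$ cubes $Q$, and the holes are disjoint. This proves \eqref{eq:packing}.
\end{proof}

The family $\PP$ and the measures $\mu(U_Q)$ depend on the same sample. The next lemma shows that this dependence does no harm.

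\begin{lem}\label{lem:weighted}
For every $k\in\N$,
$$
E\Big[\sum_{Q\in\PP}|Q|\,\mu(U_Q)^k\Big]\leq\big(1+C_0(k+1)\big)\,k!\left(\frac Kn\right)^k.
$$
\end{lem}
\begin{proof}
Let $\xx=(X_1,\ldots,X_{n+k})$. By exchangeability, as in Lemma \ref{lem:moments}, the left-hand side equals $\binom{n+k}{k}^{-1}E[S]$, where
$$
S=\sum_{Q\in\D}|Q|\cdot\#\{T;\ |T|=k,\ T\text{ is exposed in }Q,\ Q\in\PP(\xx_{-T})\}.
$$
By Lemma \ref{lem:counting}, $S\leq K^k\sum_{Q\in\PP^*}|Q|$, where $\PP^*=\bigcup_{|T|=k}\PP(\xx_{-T})$.

For $l\in\N_0$, let $\mathcal W_l$ be the set of dyadic cubes $W\neq I$ which contain exactly $l$ points of $\xx$, counted with multiplicity, while $W^+$ contains more than $l$. The cubes in $\mathcal W_l$ are pairwise disjoint. Indeed, if $W\in\mathcal W_l$ is a proper subcube of $W'\in\D$, then $W'\supset W^+$ contains more than $l$ points.

Now let $Q\in\PP(\xx_{-T})\setminus\{I\}$ with $|T|=k$. By Lemma \ref{lem:holes}, $Q$ contains a hole $W$ of $\xx_{-T}$ at most $k_0$ generations below it. All points of $\xx$ in $W$ have their index in $T$, and $W^+$ contains a point whose index is not in $T$. Thus, $W\in\mathcal W_l$ for some $l\leq k$. It follows that
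$$
\sum_{Q\in\PP^*}|Q|\leq1+\sum_{l=0}^k\sum_{W\in\mathcal W_l}(k_0+1)2^{dk_0}|W|\leq1+C_0(k+1).
$$
Since $\binom{n+k}{k}\geq n^k/k!$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The upper bounds}

We begin with a standard consequence of Besov smoothness. As usual, $\ell^p$-norms are suprema for $p=\infty$.

\begin{lem}\label{lem:besov}
Let $d/p<s<m+1$, let $f$ belong to the unit ball of $B^s_{p,r}$, and put
$$
b_j=2^{j(s-d/p)}\,\big\|(\osc(f,Q))_{Q\in\D_j}\big\|_{\ell^p}.
$$
Then $\|f\|_\infty+\|(b_j)_{j\geq0}\|_{\ell^r}\leq C$, and $N(f,\gamma)\leq C(1+\gamma^{-d/s})$ for all $\gamma>0$.
\end{lem}
\begin{proof}
By Whitney's inequality, see \cite{DP}, there are polynomials $\pi_Q\in\Pi$, $Q\in\D$, such that $\varepsilon_Q=\|f-\pi_Q\|_{L^p(Q)}$ satisfies
$$
\|(\varepsilon_Q)_{Q\in\D_l}\|_{\ell^p}\leq C\omega(f,2^{-l})_p,\quad l\in\N_0.
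$$
For $R\in\D_l$ with $l\geq1$, the equivalence of norms on $\Pi$ and scaling give
$$
\sup_R|\pi_R-\pi_{R^+}|\leq C2^{ld/p}(\varepsilon_R+\varepsilon_{R^+}).
$$
As $s>d/p$, the functions $\sum_{R\in\D_l}\pi_R{\bf 1}_R$ converge uniformly as $l\to\infty$. They converge to $f$ in $L^p$. Since $f$ is continuous, telescoping yields, for $Q\in\D_j$,
$$
\sup_Q|f-\pi_Q|\leq C\sum_{l\geq j}2^{ld/p}\max_{R\in\D_l,\,R\subset Q}\varepsilon_R.
$$
For $Q=I$, this implies $\|f\|_\infty\leq C$. By Minkowski's inequality,
$$
b_j\leq C\sum_{l\geq j}2^{-(l-j)(s-d/p)}\,2^{ls}\omega(f,2^{-l})_p,
$$
and Young's convolution inequality gives the bound on $(b_j)$. In particular, $b_j\leq C$. For $p<\infty$, we conclude that
$$
N(f,\gamma)\leq\sum_{j\geq0}\min\big\{2^{jd},\ C\gamma^{-p}2^{-j(sp-d)}\big\}\leq C(1+\gamma^{-d/s}),
$$
by splitting the sum at $2^{js}=1/\gamma$. For $p=\infty$, only generations with $2^{js}\leq C/\gamma$ contribute, which gives the same bound.
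\end{proof}

By the embeddings recalled after Assumption \ref{ass:1}, the bounds on $\|f\|_\infty$ and $N(f,\gamma)$ hold in all three cases.

\begin{proof}[Proof of Theorem \ref{thm:main} (i) for $qs\neq d$]
For $f\in\F$, we have $\|\hat f_n-f\|_\infty\leq C$. On the event of Theorem \ref{thm:oracle}, Lemma \ref{lem:besov} gives, for all $f\in\F$,
\begin{eqnarray*}
L(\hat f_n,f)&=&\int_0^Cq\gamma^{q-1}\mu(|\hat f_n-f|>\gamma)\,d\gamma\\
&\leq&C\,\frac{1+\log(1/\delta)}{n}+C\int_0^C\gamma^{q-1}\min\{1,\gamma^{-d/s}/n\}\,d\gamma.
\end{eqnarray*}
The last integral is at most $C/n$, if $qs>d$. If $qs<d$, splitting it at $\gamma=n^{-s/d}$ shows that it is at most $Cn^{-qs/d}$. This proves \eqref{eq:deviation}. The bound on the expectation follows by integrating the tail, because $\rho_n\geq1/n$.
\end{proof}

\begin{rem}\label{rem:dimension}
Suppose that $\supp\mu$ meets at most $A2^{jd'}$ cubes in $\D_j$ for every $j$, where $d'>0$. In the case (H), $\osc(f,Q)\leq C2^{-js}$ for these cubes, and $\osc(f,Q)=0$ for the others. Thus, $N(f,\gamma)=O(1+\gamma^{-d'/s})$. For $qs\neq d'$, the above proof then gives the rate $n^{-\min(qs/d',1)}$, with a constant which also depends on $A$ and $d'$.
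\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main} (i) for $qs=d$]
By embedding, (H) reduces to (B) with $p=r=\infty$. In the remaining cases, $q=d/s<p$. Define
$$
Z_n=\sup_{f\in\F}\int_{I\setminus\{X_1,\ldots,X_n\}}e_f(Q(z))^q\,\mu(dz).
$$
In view of \eqref{eq:pointwise}, it suffices to prove the asserted bounds for $Z_n$.

{\it Step 1: Separating the function from the design.} The points with $e_f(Q(z))\leq n^{-s/d}$ contribute at most $1/n$ to the integral. By Lemma \ref{lem:besov}, $e_f(Q)\leq C2^{-j(s-d/p)}$ for $Q\in\D_j$. Hence, all other points have a stopping cube of generation at most $J=\lceil C\log(en)\rceil$. Let $\PP_J$ be the set of cubes in $\PP$ of generation at most $J$, and put $a_f(Q)=|Q|^{-s/d}e_f(Q)$. As $\{z;\,Q(z)=Q\}\subset U_Q$ and $qs=d$,
$$
Z_n\leq\frac1n+\sup_{f\in\F}\sum_{Q\in\PP_J}|Q|\,\mu(U_Q)\,a_f(Q)^q.
$$
Let $u=p$ in the case (B) and $u=(q+p)/2$ in the case (S). Since $u>q$, we can fix $k\in\N$ with $1/k+q/u\leq1$. The weights $|Q|$, $Q\in\PP$, have total mass at most $1+C_0$, by \eqref{eq:packing} with $g=1$. H\"older's inequality for these weights gives
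\begin{equation}\label{eq:holder}
Z_n\leq\frac1n+C\Big(\sum_{Q\in\PP}|Q|\,\mu(U_Q)^k\Big)^{1/k}\sup_{f\in\F}A_f^q,\qquad A_f=\Big(\sum_{Q\in\PP_J}|Q|\,a_f(Q)^u\Big)^{1/u},
\end{equation}
where $A_f$ is the maximum of the $a_f(Q)$, if $u=\infty$.

{\it Step 2: $A_f\leq CJ^\theta$ for every design.} In the case (B), we extend the sum to all cubes of generation at most $J$. For $j\geq1$,
$$
\Big(\sum_{Q\in\D_j}|Q|\,a_f(Q)^p\Big)^{1/p}=2^sb_{j-1}.
$$
Thus, by Lemma \ref{lem:besov} and the comparison of the $\ell^p$- and $\ell^r$-norms on $\R^J$,
$$
A_f\leq\|f\|_\infty+2^s\|(b_j)_{j<J}\|_{\ell^p}\leq CJ^\theta.
$$
In the case (S), let $h=\sum_{|\alpha|=s}|\partial^\alpha f|^p$, and let $h^*(x)$ be the supremum of the averages of $h$ over the dyadic cubes containing $x$. The Bramble--Hilbert lemma and the Sobolev inequality, see \cite[Chapter 4]{BrSc}, give
$$
\osc(f,Q)\leq C|Q|^{s/d}\Big(\frac1{|Q|}\int_Qh\,dx\Big)^{1/p},\quad Q\in\D.
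$$
Applying this to $Q^+$, we get $a_f(Q)\leq C\inf_Q(h^*)^{1/p}$ for $Q\neq I$. The dyadic maximal inequality states that $\{h^*>t\}$ has volume at most $\|h\|_{L^1}/t\leq C/t$. As $u/p<1$, \eqref{eq:packing} yields
$$
A_f^u\leq\|f\|_\infty^u+C\int_I(h^*)^{u/p}\,dx\leq C.
$$

{\it Step 3: The expectation.} By Jensen's inequality and Lemma \ref{lem:weighted}, the $k$th root in \eqref{eq:holder} has expectation at most $C/n$. Together with Step 2, this shows that $E[Z_n]\leq CJ^{q\theta}/n\leq C\rho_n$.

{\it Step 4: The deviation bound for $\theta=0$.} By Step 3, there is a constant $C_1$ with $E[Z_n]\leq C_1/n$ for all $n$. Adding design points can only shrink the stopping cubes, and so it cannot increase $Z_n$. Let $l=\lceil\log(1/\delta)\rceil$. If $l>n$, then \eqref{eq:deviation} follows from $Z_n\leq C$. Otherwise, take $l$ disjoint subsamples of size $\lfloor n/l\rfloor\geq n/(2l)$. Then $Z_n$ is at most the minimum of $l$ independent copies of $Z_{\lfloor n/l\rfloor}$. By Markov's inequality, each copy exceeds $2eC_1l/n$ with probability at most $1/e$. Hence,
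$$
P(Z_n>2eC_1l/n)\leq e^{-l}\leq\delta,
$$
which proves \eqref{eq:deviation}.
\end{proof}

\subsection{The lower bounds}

We use bump functions with random signs, as is customary, see \cite[Chapter 3]{GKKW}. Fix a smooth function $\psi$ with compact support in $(0,1)^d$, such that $0\leq\psi\leq1$ and $\psi=1$ on $[1/4,3/4]^d$. For $Q\in\D$, let $\psi_Q$ be $\psi$ rescaled to $Q$. It equals one on the concentric cube of half the side length, which we call the core of $Q$.

\begin{lem}\label{lem:lower}
Let $Q_1,\ldots,Q_M$ be disjoint dyadic cubes in $\{x\in I;\,x_1<1/2\}$, and let $a_1,\ldots,a_M>0$ be such that $f_\sigma=\sum_i\sigma_ia_i\psi_{Q_i}\in\F$ for all $\sigma\in\{-1,1\}^M$. Let $\mu$ put mass $v$, where $0<Mv\leq1/2$, uniformly on each core, and the remaining mass uniformly on $\{x\in I;\,x_1>1/2\}$. Let $g_n$ be any estimator.

\noindent (a) If $v=1/(2n)$, then $P\big(L(g_n,f_\sigma)\geq\frac1{32n}\sum_ia_i^q\big)\geq1/8$ for some $\sigma$.

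\noindent (b) If $M=1$, then $P\big(L(g_n,f_\sigma)\geq va_1^q/2\big)\geq(1-v)^n/2$ for some $\sigma$.
\end{lem}
\begin{proof}
Let $\sigma$ be uniformly distributed and independent of the design. Put $\hat\sigma_i=1$, if $g_n\geq0$ on at least half of the $i$th core, and $\hat\sigma_i=-1$ otherwise. If $\hat\sigma_i\neq\sigma_i$, the error is at least $a_i$ on half of this core. Thus,
$$
L(g_n,f_\sigma)\geq Y:=\frac v2\sum_ia_i^q{\bf 1}_{\{\hat\sigma_i\neq\sigma_i\}}.
$$
On the event that no design point falls into the $i$th core, the data do not depend on $\sigma_i$. Hence, $P(\hat\sigma_i\neq\sigma_i)\geq(1-v)^n/2$. Choosing the worst $\sigma$ proves (b).

For $v=1/(2n)$, the last bound is at least $1/4$. With $y=\frac v2\sum_ia_i^q$, we then have $0\leq Y\leq y$ and $E[Y]\geq y/4$. Therefore, $P(Y\geq y/8)\geq1/8$, and (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
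We first bound the norms of the functions $f_\sigma$. Suppose that $M_j$ of the cubes have generation $j$, and that all of these carry the height $h_j$. Write $f_\sigma=\sum_jf_j$ accordingly, and put $\beta_j=2^{js}h_j(M_j2^{-jd})^{1/p}$, with $\beta_j=0$ if $M_j=0$. As the supports are disjoint,
$$
\|f_j\|_{L^p}\leq2^{-js}\beta_j,\qquad\omega(f_j,t)_p\leq C2^{-js}\beta_j\min\{1,2^jt\}^{m+1}.
$$
Summing over $j$, we obtain
$$
2^{ls}\omega(f_\sigma,2^{-l})_p\leq C\sum_{j\leq l}2^{-(l-j)(m+1-s)}\beta_j+C\sum_{j>l}2^{-(j-l)s}\beta_j,
$$
and Young's inequality gives
\begin{equation}\label{eq:bumps}
\|f_\sigma\|_{B^s_{p,r}}\leq C\|(\beta_j)_j\|_{\ell^r}.
\end{equation}
In particular, if only one generation $j$ is used and $h_j=c2^{-js}$ with $c$ small, then $f_\sigma\in\F$ in the case (B). The same holds in the cases (H) and (S), because the derivatives of $f_\sigma$ of order $l\leq m+1$ are then bounded by $Cc2^{j(l-s)}$.

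We now apply Lemma \ref{lem:lower} to three configurations.

{\it One cube.} Take one cube of generation $1$, the height $c$, and
$$
v=\min\left\{\frac12,\ \frac{\log(1/(2\delta))}{2n}\right\}.
$$
Then $(1-v)^n\geq e^{-2vn}\geq2\delta$. By part (b) and $\delta\leq1/8$, the loss is at least $c\min\{1,\log(1/\delta)/n\}$ with probability at least $\delta$. This proves the assertion when $\rho_n=1/n$. In the other cases, it remains to obtain a loss of at least $c\rho_n$ with probability at least $1/8$, since we may then use the configuration with the larger bound.

{\it The case $qs<d$.} Let $j\geq1$ satisfy $2^{(j-1)d}\leq n<2^{jd}$. Take $M=2^{(j-1)d}$ cubes of generation $j$ and the height $c2^{-js}$. Part (a) gives a loss of at least $cM2^{-jsq}/n\geq cn^{-qs/d}$.

{\it The case $qs=d$ and $\theta>0$.} Here, $\F$ is a Besov ball and $\theta=1/p-1/r$. Let $J=\lfloor\log_2(n)/d\rfloor$. We may assume that $J$ is large, because the first configuration covers bounded $n$. For each integer $j$ with $J/2<j\leq J$, take
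$$
M_j=\left\lfloor\frac{2^{jd}}{2J}\right\rfloor\geq\frac{2^{jd}}{4J}
$$
cubes of generation $j$ and the height $h_j=c2^{-js}J^\theta$. The total volume is at most $1/2$. Placing the cubes in order of decreasing size, we can therefore make them disjoint subsets of $\{x_1<1/2\}$. Their number is at most $2^{Jd}\leq n$. We have $\beta_j\leq cJ^{\theta-1/p}=cJ^{-1/r}$, and so $f_\sigma\in\F$ for small $c$, by \eqref{eq:bumps}. As $qs=d$,
$$
\sum_{J/2<j\leq J}M_jh_j^q\geq c\sum_{J/2<j\leq J}J^{q\theta-1}\geq cJ^{q\theta}.
$$
Part (a) gives a loss of at least $cJ^{q\theta}/n\geq c\rho_n$.

In the first configuration, the core has volume $4^{-d}$ and mass at most $1/2$. In the other two, each core has volume at least $4^{-d}/n$ and mass $1/(2n)$. On $\{x_1>1/2\}$, the density is at most $2$. Hence, the density of $\mu$ is always bounded by $4^d$. Finally, taking $\delta=1/8$ and recalling that $\rho_n$ is bounded, we obtain the lower bound on the minimax risk.
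\end{proof}

\section{Outlook}

Theorem \ref{thm:oracle} uses very little about polynomials. Its proof applies to any finite-dimensional space of functions which contains the constants. Lemma \ref{lem:holes}, in contrast, needs that a sufficiently dense subset of a cube controls all polynomials on that cube, and it measures holes by Lebesgue measure. We do not know for which sets of dimension $d'<d$ the rate in Remark \ref{rem:dimension} remains free of logarithms at $qs=d'$. A second open question is to describe, up to constants, the minimax risk for each individual design $\mu$ when $s>1$. Such a description would have to account for how closely $\mu$ concentrates near algebraic sets at each scale.

\end{document}
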